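\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Coordination with and without shared randomness:\\
the regret of collision-free multi-player bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $m$ players who share a stochastic $K$-armed bandit, cannot communicate, and must avoid all collisions with high probability. With shared randomness we obtain regret $\tilde O(m\sqrt{KT})$. This improves the earlier bound $\tilde O(mK^{11/2}\sqrt T)$ and has the optimal power of $K$. We also show that shared randomness cannot be removed, which answers a question of Bubeck and Budzinski. Without it, the minimax regret is of order exactly $T^{5/8}(\log T)^{3/8}$, for every fixed $2\le m<K$.
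\end{abstract}

\section{Introduction}

We study the cooperative stochastic bandit problem with $m$ players and $K$ arms, where $2\le m<K$. An instance is an unknown vector $p\in[0,1]^K$, and the rewards $\xi_t(i)$ are independent Bernoulli variables with means $p_i$. In each round $t=1,\dots,T$, where $T\ge2$, each player $X\in[m]$ picks an arm $i_t^X$. A player who is alone on its arm receives $\xi_t(i_t^X)$. Players who pick the same arm \emph{collide} and receive $0$. A player observes only what it receives. The players may agree on a strategy in advance, but cannot communicate afterwards.

For $x\in[0,1]^K$, let $x_{(1)}\ge\dots\ge x_{(K)}$ be its ordered coordinates, and put $\theta=p_{(m)}$. The regret is
\[
R_T=\sum_{t=1}^T r_t,\qquad r_t=\sum_{a=1}^m p_{(a)}-\sum_{X\text{ alone in round }t}p_{i_t^X}\ \in[0,m].
\]
A strategy is \emph{collision-free} if, for every $p$, the probability that any collision ever occurs is at most $1/T$. For $m=2$ and $K=3$ this is the setting of Bubeck and Budzinski \cite{BB}, written with rewards instead of losses.

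\subsection{Main result and related works}

The main theorem of \cite{BB} gives, for two players and three arms, a collision-free strategy with shared randomness and regret $O(\sqrt{T\log T})$. Bubeck, Budzinski and Sellke \cite{BBS} extended it to all $m$ and $K$, with regret $O(mK^{11/2}\sqrt{T\log T})$. To our knowledge this is the best earlier worst-case bound for collision-free strategies. We improve it as follows.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ and a collision-free strategy with shared randomness such that, for every $p\in[0,1]^K$,
\[
\E R_T\le C\,m\,(\log K)^2\min(K,\log T)\,\sqrt{KT\log T}.
\]
\end{theorem}

Even a central controller has worst-case regret at least $\sqrt{mKT}/(16\sqrt2)$ when $K/m\ge8$ is an integer and $T\ge K$ \cite[Theorem 2]{LKLS}. So the power of $K$ in Theorem~\ref{thm:main} is optimal. For fixed $m$ and $K$ the order $\sqrt{T\log T}$ is optimal too (Remark~\ref{rk:log}). We do not determine the optimal power of $m$: up to logarithms, a factor $\sqrt m$ separates the two bounds.

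Liu and Sellke \cite{LS} characterized the gap-dependent guarantees that are possible without communication. A separate line of work lets the players signal to each other by colliding on purpose \cite{LM,BP,BLPS,HCT,PBJ}. In this way Gan \cite{Gan} recently obtained regret $\tilde O(m^{3/2}\sqrt{KT})$, even for adversarial rewards and without shared randomness. Such signalling is not available to a collision-free strategy.

\subsection{Removing shared randomness}

A strategy has \emph{no shared randomness} if each player's action depends only on its own observations and on a private seed, the seeds being independent. Bubeck and Budzinski asked whether their theorem holds for such strategies. They proved that it does in a full-information variant, and that the regret bound survives if some collisions are allowed. We show that the answer is no, and we find the exact rate.

\begin{theorem}\label{thm:lower}
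There is a universal constant $c>0$ such that the following holds for $2\le m<K$ and $T\ge T_0(m)$. Suppose that a strategy has no shared randomness and that, for every $p$, it has a collision with probability at most $T^{-1/2}$. Then for some $p$,
\[
\E R_T\ge c\,T^{5/8}(\log T)^{3/8}.
\]
\end{theorem}

\begin{theorem}\label{thm:det}
For $2\le m<K$ there is a deterministic strategy such that, for every $p$, with probability at least $1-1/T$ there is no collision and
\[
R_T\le C_K\,T^{5/8}(\log T)^{3/8},
\]
where $C_K$ depends only on $K$.
\end{theorem}

The three theorems are proved in Sections~\ref{sec:main}, \ref{sec:lower} and \ref{sec:det}. The proofs use only Hoeffding's and Chernoff's inequalities and the standard properties of Kullback--Leibler divergence.

\section{Where the difficulties lie}

This section is informal. It also records the ideas that we take from earlier work.

\subsection{Interfaces}

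It was observed in \cite{BB} that the best $m$ arms cannot be assigned to the players continuously in $p$. There must be interfaces in $[0,1]^K$ where players exchange arms by way of worse ones. The remedy of \cite{BB} is to place these interfaces at random. In \cite{BBS} the assignment is refined step by step, as arms are accepted or rejected. A player whose estimate is near an interface stops at a coarser step, and the interfaces are padded in layers so that two players stop at adjacent steps. We use all of these ideas.

In that scheme one doubtful comparison stops every player, which costs powers of $K$. In Section~\ref{sec:main} a doubtful comparison stops only the players whose moves depend on it. We choose the moves by a random greedy pairing, so that each doubtful arm affects $O(\log m)$ of them. This pairing is a form of serial dictatorship; for other randomized assignments with low sensitivity, see \cite{BKPTW}.

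\subsection{Why a moving interface is expensive}

With full information, \cite{BB} replaces the random interface by one that moves with time. With bandit feedback there is an obstacle. Near an interface that depends on a bad arm, the players must know that arm precisely. A random interface requires this only with small probability. A moving interface visits every instance, and a strategy with regret $R$ can sample an arm with gap $\Delta$ only about $R/\Delta$ times. Interfaces that depend on bad arms are therefore thick. Section~\ref{sec:lower} builds a loop of instances that exploits this. Section~\ref{sec:det} builds a strategy whose expensive interfaces depend only on the best $m$ arms.

\section{Upper bound with shared randomness}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. If $T<K$, the players stay on distinct arms and $R_T\le m\sqrt{KT}$. So assume $T\ge K$. We write $H_n=1+\frac12+\dots+\frac1n$.

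\subsection{A random sequence of assignments}

The players share a uniform variable $U\in(0,1)$, fixed for the whole game. For each round they also share, independently:
\begin{itemize}
\item a uniform ordering $\pi$ of the arms, to which ``first'' and ``precedes'' refer;
\item a uniform bijection from the players to the first $m$ arms, giving the \emph{starting arms};
\item for each arm, a uniform preference order on $[K]$.
\end{itemize}

Let $J=\lceil\log_2T\rceil+1$ and $\delta_j=2^{1-j}$. For $x\in[0,1]^K$ and $0\le j\le J$, let $I_j(x)$ be the interval of the form $[-U+n\delta_j,-U+(n+1)\delta_j)$, $n\in\Z$, that contains $x_{(m)}$. Let $g_j(x)$ be its midpoint. Thus $I_0\supset[0,1]$, and $I_{j+1}$ is one half of $I_j$.

Let $A_j(x)$ be the set of arms with $x_i$ above $I_j(x)$, and $B_j(x)$ the set of those with $x_i\in I_j(x)$. Put $k_j(x)=m-|A_j(x)|$. This is nonincreasing in $j$, and $1\le k_j\le|B_j|$. The \emph{occupied set} $O_j(x)$ consists of $A_j(x)$ and the first $k_j(x)$ arms of $B_j(x)$. Outside definitions that concern a general $x$, an omitted argument is $p$.

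To \emph{pair} two sets $D,N$ of equal size, go through $D$ by increasing index, and let each arm choose its favourite among the arms of $N$ not yet chosen. Pairing $O_j(x)\setminus O_{j+1}(x)$ with $O_{j+1}(x)\setminus O_j(x)$ defines the \emph{partners at level $j$}. The \emph{path} of a player begins at its starting arm, and at each level moves to the partner of the current arm, if there is one. After $j$ levels, the $m$ paths are on the $m$ arms of $O_j(x)$. The \emph{status} of an arm at level $j$ records whether it lies in $O_j(x)$, whether it lies in $O_{j+1}(x)$, and its partner.

\begin{lemma}\label{lem:partners}
Two partners at level $j$ both lie in $B_j$, and at most one lies in $B_{j+1}$.
\end{lemma}

\begin{proof}
Both $O_j$ and $O_{j+1}$ contain $A_j$ and are contained in $A_j\cup B_j$, which gives the first claim. If $I_{j+1}$ is the upper half of $I_j$, then $k_{j+1}=k_j$ and $B_{j+1}\subseteq B_j$, so no arm of $B_{j+1}$ leaves the occupied set. If it is the lower half, then $|B_j\setminus B_{j+1}|=k_j-k_{j+1}$. An arm of $B_{j+1}$ preceded by at least $k_j$ arms of $B_j$ is then preceded by at least $k_{j+1}$ arms of $B_{j+1}$, so no arm of $B_{j+1}$ enters the occupied set.
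\end{proof}

\begin{lemma}\label{lem:pairing}
Fix $D,N,E\subseteq[K]$ with $|D|=|N|\le m$. Call a pair in the pairing of $(D,N)$ stable if it occurs in the pairing of every $(D',N')$ that agrees with $(D,N)$ outside $E$. The expected number of unstable pairs is at most $(1+2H_m)|E|$.
\end{lemma}

\begin{proof}
Run the procedure also on $(D\setminus E,N\cup E)$ and on $(D\cup E,N\setminus E)$, an arm choosing nothing if nothing is left. Let $M^+$ and $M^-$ be the sets still available in these two runs when the index $a$ is reached. Let $M'$ be the corresponding set for $(D',N')$. Removing the favourite of $a$ from each of two nested sets leaves them nested. So by induction $M^-\subseteq M'\subseteq M^+$. Moreover $|M^+|-|M^-|\le2|E|$, because this difference starts at $|E|$ and can increase, by one, only when $a\in E$.

If $a\in D\setminus E$ and its favourite in $M^+$ lies in $M^-$, then the pair of $a$ is stable. Given the earlier preferences, this fails with probability at most $2|E|/|M^+|$. Finally, $|M^+|$ is at least the number of available arms in the run on $(D,N)$, which takes the values $|D|,\dots,1$ in turn.
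\end{proof}

\subsection{Views}

In round $t$ put $\eps=\eps_t=60\sqrt{mK\log T/t}$. For $x\in[0,1]^K$ and $s\ge1$, the \emph{view} $V(x,s)$ is built as follows. Start with $\kappa_0=m$. For $j=0,\dots,J-1$, put $g_j=g_j(x)$ and $w_j=s\eps/\sqrt{\kappa_j}$. If $|x_{(m)}-g_j|\le w_j$, stop and set $h=j$. Otherwise define
\[
Q_j=\{i:|x_i-g_j|\le w_j\},\qquad
\kappa_{j+1}=\begin{cases}\kappa_j&\text{if }x_{(m)}>g_j,\\
m-\#\{i:x_i\ge g_j-w_j\}&\text{if }x_{(m)}<g_j.\end{cases}
\]
If the construction never stops, set $h=J$. Note that $1\le\kappa_j\le k_j(x)$. We call $Q_j$ the set of \emph{doubtful} arms at level $j$.

Let $W$ be the set of $y\in[0,1]^K$ such that $y_i\ge g_j\Leftrightarrow x_i\ge g_j$ for all $j<h$ and $i\notin Q_j$. Then $x\in W$. At each level $j<h$, either at least $m$ arms outside $Q_j$ are above $g_j$, or at least $K-m+1$ are below it. Hence $I_j(y)=I_j(x)$ for all $y\in W$ and $j\le h$.

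The status of an arm $a$ at level $j$ is \emph{known} in the view if
\begin{itemize}
\item $j<h$ and the status is the same for all $y\in W$, and
\item $a\notin Q_j\cap O_j(x)$.
\end{itemize}
Write $V\succeq V'$ if $h\ge h'$ and, for every $j<h'$, we have $g_j=g_j'$, $Q_j\subseteq Q_j'$, and every arm outside $Q'_j$ is on the same side of $g_j$ in both views. In that case $W\subseteq W'$. So a status known in $V'$ is known in $V$, with the same value.

Let $n_t^X(i)$ be the number of rounds before $t$ in which $X$ played $i$. Let $q_t^X(i)$ be the average reward observed in them, or $0$ if there are none. Put $\rho_t^X(i)=\min\big(1,\sqrt{3\log T/n_t^X(i)}\big)$. With $\mu=6/5$, define for $d\ge0$
\[
V_d^X=V(q_t^X,\mu^{2d+1}),\qquad V_d^*=V(p,\mu^{2d}).
\]
The views $V^*_d$ serve only in the analysis. We will show that, with high probability,
\begin{equation}\label{eq:acc}
|q_t^X(i)-p_i|\le\rho_t^X(i)\le\frac16\max\Big(|p_i-g_j|,\frac{\eps_t}{\sqrt{k_j}}\Big)\quad\text{for all $X$, $i$ and $j<J$.}
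\end{equation}

\begin{lemma}\label{lem:views}
If \eqref{eq:acc} holds in round $t$, then $V_d^*\succeq V_d^X\succeq V_{d+1}^*$ for all $X$ and $d$.
\end{lemma}

\begin{proof}
Let $q=q_t^X$ and $\{x,y\}=\{p,q\}$. For $w\ge\eps/\sqrt{k_j}$ we claim:
\begin{equation}\label{eq:side}
\text{if }|y_i-g_j|>\mu w,\text{ then }|x_i-g_j|>w\text{ and $x_i,y_i$ are on the same side of $g_j$.}
\end{equation}
If $y=p$, the error $|q_i-p_i|$ is at most $|p_i-g_j|/6$, and $\frac56\mu=1$. If $y=q$, then $|p_i-g_j|\le w$ would give $|q_i-g_j|\le7w/6<\mu w$. So $|p_i-g_j|>w$, and again the error is at most $|p_i-g_j|/6$. This proves \eqref{eq:side}.

Now compare $V=V(x,s)$ with $V'=V(y,\mu s)$, for $s\ge1$. Suppose that both reach level $j<h'$ with the interval $I_j(p)$, and that $\kappa_j'\le\kappa_j$. One of the two views is built from $p$, so $\kappa_j'\le k_j$. Hence \eqref{eq:side} applies with $w=w_j'/\mu\ge w_j$. Every arm outside $Q_j'$ is therefore at distance more than $w_j$ from $g_j$ in $x$, and on the same side as in $y$. It follows that $V$ does not stop at level $j$, that it selects the same half, and that $\kappa'_{j+1}\le\kappa_{j+1}$. By induction $V\succeq V'$.
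\end{proof}

\subsection{The strategy and the absence of collisions}

We define clear arms for a player $X$, using the views $V^X_d$, and for $*$, using the views $V_d^*$. Every arm is \emph{$(0,d)$-clear}. An arm is \emph{$(j+1,d)$-clear} if its status at level $j$ is known in $V_d$, it is $(j,d+1)$-clear, and its partner at level $j$ (if any) is $(j,d+1)$-clear.

\medskip\noindent\textbf{Strategy.} In round $t$, player $X$ follows its path for the vector $q_t^X$. Before taking the step at level $j$, it checks that its current arm is $(j+1,0)$-clear for $X$. If the check fails, it stops at level $j$. It plays the arm on which it ends.

\begin{lemma}\label{lem:nocoll}
If \eqref{eq:acc} holds in round $t$, then each player follows an initial part of its path for $p$, and there is no collision in that round.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:views}, a status known in $V_d^X$ is the status for $p$. This gives the first claim. The same lemma gives, by induction on $j$,
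\begin{equation}\label{eq:clear}
(j,d+1)\text{-clear for }*\ \Longrightarrow\ (j,d)\text{-clear for }X\ \Longrightarrow\ (j,d)\text{-clear for }*.
\end{equation}
Together with the definition, this shows that an arm that is $(l,1)$-clear for one player is $(l',0)$-clear for every player and every $l'\le l$.

Suppose that $X\ne Y$ both play $b$. Paths are on distinct arms at each level, so we may assume that $X$ stops at a level $j$ and that $Y$ goes further. Then $Y$ moves to $b$ at some level $l\ge j$. Since $b\in O_j$ and $b\notin O_l$, we have $l\ge j+1$. As $Y$ passed the check at level $l$, the arm $b$ is $(l,1)$-clear for $Y$. So it is $(j+1,0)$-clear for $X$, and $X$ did not stop at level $j$. This is a contradiction.
\end{proof}

\subsection{Exploration}

Call a round \emph{$(X,i,k)$-scheduled} if $X$ starts on $i$ and $i$ is among the first $k$ arms. For $k\le m$ this has probability $k/(mK)$. Let $\Omega$ be the event that both of the following hold.
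\begin{enumerate}
\item[(i)] For all $X,i,n$, the average of $\xi_t(i)$ over the first $n$ rounds in which $X$ plays $i$ (if these exist) is within $\sqrt{3\log T/n}$ of $p_i$.
\item[(ii)] For all $X,i$, $k\le m$ and $t\le T$ with $tk\ge96\,mK\log T$, at least $tk/(4mK)$ rounds before $t$ are $(X,i,k)$-scheduled.
\end{enumerate}
For any strategy, the values in (i) are successive terms of an i.i.d.\ sequence. So (i) fails with probability at most $T^3\cdot2T^{-6}$, by Hoeffding's inequality. By Chernoff's inequality, (ii) fails with probability at most $T^4\cdot T^{-6}$. Hence $\P(\Omega)\ge1-1/T$.

\begin{lemma}\label{lem:explore}
On $\Omega$, \eqref{eq:acc} holds in every round, and there is no collision.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:acc} holds in all rounds before $t$. By Lemma~\ref{lem:nocoll} there has been no collision, so (i) gives the first inequality of \eqref{eq:acc} in round $t$. For the second, fix $X,i,j$.

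If $X$ played $i$ in every earlier $(X,i,k_j)$-scheduled round, then (ii) gives
\[
\rho_t^X(i)\le\sqrt{96\,mK\log T/(tk_j)}\le\eps_t/(6\sqrt{k_j}).
\]
This is also true when (ii) does not apply, since $\rho^X_t(i)\le1$.

Otherwise, in some such round $t'<t$, player $X$ left $i$. Let $l$ be the level of its first move. For each $l'\le l$ we have $i\in O_{l'}$, and the status of $i$ at level $l'$ was known in a view of $X$, hence in $V_0^*$. So $i$ was not doubtful at level $l'$ in $V_0^*$, which gives $|p_i-g_{l'}|>\eps_{t'}/\sqrt{k_{l'}}$. By \eqref{eq:acc} in round $t'$,
\[
\rho_t^X(i)\le\rho_{t'}^X(i)\le|p_i-g_{l'}|/6\qquad\text{for all }l'\le l.
\]
If $j\le l$ we are done. If $j>l$, then $i$ is among the first $k_j\le k_{l+1}$ arms, and yet $i\in O_l\setminus O_{l+1}$. So $p_i$ lies in $I_l$ and below $I_{l+1}$. Thus $p_i<g_l\le g_j$ and $|p_i-g_l|\le|p_i-g_j|$.
\end{proof}

\subsection{Regret analysis}

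Fix a round $t$. Let $S_j$ be the number of arms of $O_j\cap B_j$ that are not $(j+1,1)$-clear for $*$. It depends only on $p$ and on the shared randomness.

\begin{lemma}\label{lem:stuck}
For $j<J$ we have $\E S_j=O\big(H_mH_K\sqrt m\,\eps/\delta_j\big)$, with a universal constant.
\end{lemma}

\begin{proof}
\emph{Step 1: doubt does not multiply between levels.} Let $u_{l,d}$ be the number of arms whose status at level $l$ is not known in $V_d^*$. Let $z_{l,d}$ be the number of arms of $B_l$ that are not $(l,d)$-clear for $*$.

Let $\mathcal C$ be $B_{l+1}$ or $O_l\cap B_l$. By Lemma~\ref{lem:partners}, partners at level $l$ lie in $B_l$, and no two partners both lie in $\mathcal C$. Take an arm of $\mathcal C$ that is not $(l+1,d)$-clear but whose status at level $l$ is known in $V^*_d$. Then it or its partner is not $(l,d+1)$-clear, and distinct arms of $\mathcal C$ yield distinct such arms. So at most $u_{l,d}+z_{l,d+1}$ arms of $\mathcal C$ are not $(l+1,d)$-clear. Iterating,
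\begin{equation}\label{eq:sum}
S_j\le\sum_{l=0}^j u_{l,\,j-l+1}.
\end{equation}

\emph{Step 2: a weighted count of doubtful arms.} Rank the arms by decreasing mean, and put $\ell_i=1+|\mathrm{rank}(i)-m|$. For $l\le j$ let $v_l=2\mu^{2(j-l+1)}\eps$ and
\[
\Phi_l=k_l\,\one\Big\{|\theta-g_l|\le\frac{v_l}{\sqrt{k_l}}\Big\}+\sum_{i\in B_l}\min\Big(1,\frac{k_l}{\ell_i}\Big)\one\Big\{|p_i-g_l|\le\frac{v_l}{\sqrt{k_l}}\Big\}.
\]
This depends only on $U$ and $p$. For fixed $z\in[0,1]$, the distance $\zeta$ from $z$ to the nearest point of $-U+\delta_l(\Z+\frac12)$ has density at most $4/\delta_l$. If $z\in I_l$, then $\zeta=|z-g_l|$. Also $k_l\one\{\zeta\le v_l/\sqrt{k_l}\}\le\min(m,v_l^2/\zeta^2)$, and the right side has expectation at most $8\sqrt m\,v_l/\delta_l$. Each value of $\ell_i$ occurs at most twice, so
\begin{equation}\label{eq:Phi}
\E\Phi_l\le8(1+2H_K)\sqrt m\,v_l/\delta_l=O\big(0.72^{\,j-l}H_K\sqrt m\,\eps/\delta_j\big).
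\end{equation}
It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\E[S_j\mid U]=O(H_m)\sum_{l\le j}(j-l+1)\Phi_l.
\end{equation}
Since $S_j\le k_j$, this is clear if $\sum_{l\le j}\Phi_l\ge k_j/4$. From now on we fix $U$ such that $\sum_{l\le j}\Phi_l<k_j/4$. We also fix $l\le j$ and work in the view $V^*_{j-l+1}$.

We claim that for every $l'\le l$ the view does not stop at level $l'$, that $\kappa_{l'}\ge k_{l'}/4$, and that
\begin{equation}\label{eq:Q}
\sum_{i\in Q_{l'}}\min(1,k_{l'}/\ell_i)\le\Phi_{l'}.
\end{equation}
Indeed, $\kappa_{l'}\ge k_{l'}/4$ gives $w_{l'}\le v_{l'}/\sqrt{k_{l'}}$. The first term of $\Phi_{l'}$ vanishes because $k_{l'}\ge k_j$. So $w_{l'}<|\theta-g_{l'}|\le\delta_{l'}/2$. Thus the view does not stop, $Q_{l'}\subseteq B_{l'}$, and \eqref{eq:Q} holds. If $\theta>g_{l'}$, neither $\kappa$ nor $k$ changes. If $\theta<g_{l'}$, the arms of $Q_{l'}$ have $p_i>\theta$, hence $\ell_i\le k_{l'}$, and so
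\begin{equation}\label{eq:Qtop}
|Q_{l'}|\le\Phi_{l'}<k_j/4.
\end{equation}
For $l'<l$ this gives $\kappa_{l'+1}\ge k_{l'+1}-|Q_{l'}|\ge k_{l'+1}/4$. The claim follows by induction.

\emph{Step 3: few arms have uncertain occupancy.} Let $n\in\{l,l+1\}$ and $I_n=[\alpha,\beta)$. Each endpoint is an endpoint of $I_0$ or a threshold $g_{l'}$ with $l'<n$. Let $Q^\alpha$ and $Q^\beta$ be the corresponding doubtful sets, taken to be empty for endpoints of $I_0$. The arms of $Q^\alpha$ have mean below $\theta$, and those of $Q^\beta$ have mean above $\theta$. Put
\[
A=A_n\setminus Q^\beta,\qquad G=(A_n\cup B_n)\setminus(A\cup Q^\alpha),\qquad k=m-|A|.
\]
Then $Q^\beta\subseteq G$ and $|G|=k+e$ for some $e\ge0$. For $y\in W$,
\[
A\subseteq A_n(y)\subseteq A\cup Q^\beta,\qquad A\cup G\subseteq A_n(y)\cup B_n(y)\subseteq A\cup G\cup Q^\alpha.
\]
Let $P$ be the set of arms of $Q^\alpha$ preceded by fewer than $k$ arms of $G$. An arm outside $A\cup Q^\beta$ that is preceded by at least $k$ arms of $G$ lies in no $O_n(y)$. An arm of $G$ preceded by fewer than $k-|Q^\beta|-|P|$ arms of $G$ lies in every $O_n(y)$, since all its predecessors in $Q^\alpha$ belong to $P$. So $O_n(y)$ is independent of $y\in W$ outside a set $E_n\supseteq Q^\beta\cup P$ with
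\[
|E_n|\le2|Q^\beta|+2|P|.
\]
Moreover $Q_l\cap O_l\subseteq E_{l+1}$. To see this, take $n=l+1$. If $g_l=\beta$, then $Q_l=Q^\beta$. If $g_l=\alpha$, then $A\subseteq A_l$ and $G\subseteq A_l\cup B_l$, so the arms of $Q^\alpha\setminus P$ are not in $O_l$.

The size of $Q^\beta$ is bounded by \eqref{eq:Qtop}. To bound $P$, let $\alpha=g_{l'}$, $k'=k_{l'}$ and $\nu=|Q^\alpha|$. We have $k\le k_n+|Q^\beta|\le\frac54k'$. Since $\pi$ is uniform,
\[
\E\big[|P|\bigm|U\big]=\frac{\nu k}{k+e+1}\le\frac54\,\nu\min\Big(1,\frac{k'}{e+1}\Big).
\]
The arms of $Q^\alpha$ have ranks $m+e+1,\dots,m+e+\nu$. So \eqref{eq:Q} gives $\Phi_{l'}\ge\nu\min(1,k'/(e+1+\nu))$. If $\nu\le e+1$, it follows that $\E[|P|\mid U]\le\frac52\Phi_{l'}$. If $\nu>e+1$, then $\min(\nu,k'/2)\le\Phi_{l'}<k'/4$, so $|P|\le\nu\le\Phi_{l'}$. Hence $E=E_l\cup E_{l+1}$ satisfies $\E[|E|\mid U]\le14\sum_{l'\le l}\Phi_{l'}$.

\emph{Step 4: few statuses are unknown.} For $y\in W$, the two sets paired at level $l$ agree outside $E$ with those for $p$. An arm whose status is not known therefore lies in $E$ or in an unstable pair. The set $E$ does not depend on the preference orders, so Lemma~\ref{lem:pairing} gives
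\[
\E[u_{l,j-l+1}\mid U]\le7H_m\,\E\big[|E|\bigm|U\big]\le98H_m\sum_{l'\le l}\Phi_{l'}.
\]
With \eqref{eq:sum}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The strategy is collision-free by Lemma~\ref{lem:explore}. Let $b_j=\max\{|p_i-\theta|:|p_i-\theta|\le\delta_j\}$. Each arm contributes at most $2$ to the sum of the ratios $b_j/\delta_j$, so
\begin{equation}\label{eq:scales}
\sum_{j<J}b_j/\delta_j\le\min(J,2K).
\end{equation}
Work on $\Omega$. If every player reached the end of its path, they would occupy $O_J$, with regret at most $m\delta_J\le m/T$. A player who stops at level $j$ on an arm of $A_j$ is already on its final arm. If it stops on an arm of $B_j$, then its final arm is in $B_j$ too, by Lemma~\ref{lem:partners}, so it loses at most $2b_j$. By \eqref{eq:clear}, at most $S_j$ players do this. Thus $r_t\le m/T+2\sum_{j<J}b_jS_j$ on $\Omega$.

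The complement of $\Omega$ contributes at most $m$ to $\E R_T$. By Lemma~\ref{lem:stuck} and \eqref{eq:scales},
\[
\E R_T\le2m+O\big(H_mH_K\min(K,\log T)\big)\sum_{t\le T}\sqrt m\,\eps_t.
\]
The last sum is at most $120\,m\sqrt{KT\log T}$. \qed

\section{Lower bound without shared randomness}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Put $\gamma=(\log T/T)^{1/8}$, so that the target is $T\gamma^3$. We take $T$ large in terms of $m$; in particular $\gamma\le1/4$.

Consider the \emph{independent game}, in which each player observes a fresh Bernoulli sample of its arm, whatever the others do. The regret is still defined by the same formula. Up to and including the first round with a collision, the actions have the same law in both games. So in the independent game the collision probability is still at most $T^{-1/2}$, and the expected regret changes by at most $m\sqrt T=o(T\gamma^3)$. We work in this game from now on. The players' actions are then independent of each other.

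Let $R=\sup_p\E_pR_T$. We may assume $R\le T\gamma^3$, and we must show that $R=\Omega(T\gamma^3)$. We use two consequences of the definition of $r_t$:
\begin{enumerate}
\item[(a)] if nobody plays arm $i$, then $r_t\ge p_i-p_{(m+1)}$;
\item[(b)] if somebody plays arm $i$, then $r_t\ge p_{(m)}-p_i$.
\end{enumerate}

\subsection{The hard instances}

Arms $4,\dots,m+1$ have mean $1$, and arms beyond $m+1$ have mean $0$. Let $N=\lceil5\gamma^{-5/2}\rceil$, $M=\lceil5\gamma^{-3}\rceil$ and $\Delta_n=n^2/(4N^2)$. For each ordering $(a,b,d)$ of $\{1,2,3\}$, define two chains of instances, with weights $w(p)$:
\begin{align*}
(p_a,p_b,p_d)&=\big(\tfrac12+\gamma,\ \tfrac12,\ \tfrac12-\Delta_n\big),&&0\le n\le N,&w&=\max(\gamma,\Delta_n);\\
(p_a,p_b,p_d)&=\big(\tfrac12+\gamma-\tfrac{\gamma n}M,\ \tfrac12+\tfrac{\gamma n}M,\ \tfrac14\big),&&0\le n\le M,&w&=\tfrac14.
\end{align*}
Consecutive instances of a chain are called neighbours. The first chain ends where the second begins. The orderings $(a,b,d)$ and $(a,d,b)$ have first chains that start at the same point. The orderings $(a,b,d)$ and $(b,a,d)$ have the same second chain. So the chains form a cycle $\Gamma$, and the weights agree where chains meet.

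For $i\le3$, let $\Gamma_i$ be the union of the chains with $a=i$. For $4\le i\le m+1$, let $\Gamma_i=\Gamma$. These $m+1$ sets are connected, any two of them meet, and
\begin{equation}\label{eq:needed}
p_i-p_{(m+1)}\ge w(p)\qquad\text{for }p\in\Gamma_i.
\end{equation}

\begin{lemma}\label{lem:kl}
Any two neighbours can be named $p,p'$ so that, for each player $X$, the laws of its history satisfy $\mathrm{KL}(\P_p^X\|\P_{p'}^X)\le\frac14\log T$.
\end{lemma}

\begin{proof}
By the chain rule, the divergence equals $\sum_i\E_p[n^X_{T+1}(i)]\,\mathrm{kl}(p_i,p_i')$, where $\mathrm{kl}$ is the divergence between Bernoulli laws. The means that vary lie in $[\frac14,\frac34]$, where $\mathrm{kl}(x,y)\le6(x-y)^2$. Along a second chain, the divergence is thus at most $6T\gamma^2/M^2$.

Along a first chain, let $p$ and $p'$ have indices $n$ and $n-1$. By (b), $\E_p[n^X_{T+1}(d)]\le R/\Delta_n$. Also $\Delta_n-\Delta_{n-1}\le n/(2N^2)$. So the divergence is at most $6R/N^2$. Both bounds are at most $\frac6{25}T\gamma^8=\frac6{25}\log T$.
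\end{proof}

\subsection{The topological obstruction}

The next lemma is a version of the obstruction of \cite{BB}. Its final counting step follows \cite{LS}.

\begin{lemma}\label{lem:obstruction}
For every round $t$ there is $p\in\Gamma$ with $\E_pr_t>w(p)/10$.
\end{lemma}

\begin{proof}
Suppose not, and let $p\in\Gamma_i$. By (a) and \eqref{eq:needed}, arm $i$ is played in round $t$ with probability at least $0.9$. Some player plays it with probability at least $0.9/m$. By independence and the bound on collisions, each other player plays it with probability at most $2mT^{-1/2}$. So the first player in fact plays it with probability at least $2/3$. Call this player the \emph{holder} of $i$ at $p$.

Let $p,p'\in\Gamma_i$ be neighbours, named as in Lemma~\ref{lem:kl}. Let $X$ be the holder of $i$ at $p$, and put $f=\P_{p'}(i_t^X=i)$. The data processing inequality gives
\[
\tfrac23\log(1/f)-\log2\le\tfrac14\log T,
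\]
so $f\ge T^{-3/8}/3$. If the holder at $p'$ were another player, the collision probability at $p'$ would be at least $\frac29T^{-3/8}>T^{-1/2}$. Hence the holder of $i$ is constant on $\Gamma_i$.

A player cannot hold two arms at the same instance, and any two of the sets $\Gamma_i$ meet. So the $m+1$ arms have distinct holders. But there are only $m$ players.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Summing Lemma~\ref{lem:obstruction} over $t$ gives $T/10\le R\sum_{p\in\Gamma}1/w(p)$. A second chain contributes $4(M+1)$ to this sum. A first chain contributes at most
\[
\frac1\gamma+\int_0^\infty\frac{dx}{\max(\gamma,x^2/(4N^2))}=\frac1\gamma+\frac{4N}{\sqrt\gamma}.
\]
Both quantities are $O(\gamma^{-3})$, with universal constants. Therefore $R=\Omega(T\gamma^3)$. \qed

\begin{remark}
Suppose that a collision-free strategy shares only $b\le\frac12\log_2T$ fair bits. Conditioning on their value multiplies the collision probability and the regret by at most $2^b$. So its worst-case regret is at least $c\,2^{-b}T^{5/8}(\log T)^{3/8}$. Regret $\tilde O(\sqrt T)$ thus requires at least $(\frac18-o(1))\log_2T$ shared bits.
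\end{remark}

\begin{remark}\label{rk:log}
With unlimited shared randomness, a collision-free strategy still has worst-case regret $\Omega(\sqrt{T\log T})$ for large $T$, in line with the full-information bound of \cite{BB}. Take $\gamma=1/4$ in the cycle, and subdivide all chains evenly with steps at most $\frac15\sqrt{\log T/T}$. This gives $n_0=O(\sqrt{T/\log T})$ instances of weight $1/4$, and Lemma~\ref{lem:kl} holds for every value of the shared seed. By Markov's inequality, with probability at least $1/2$ the seed has conditional collision probability at most $2n_0/T\le T^{-1/2}$ on all of these instances. Lemma~\ref{lem:obstruction} applies to each such seed. So some instance has expected regret at least $T/(80n_0)-m$.
\end{remark}

\section{Upper bound without shared randomness}\label{sec:det}

In this section we prove Theorem~\ref{thm:det}. Implicit constants may depend on $K$. We may assume that $T$ is large in terms of $K$, since otherwise the players can stay on distinct arms.

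\subsection{A rule for one round}

An \emph{assignment} is an injection from the players to the arms. To \emph{relocate} an assignment to a set $O$ of $m$ arms, leave in place the players already in $O$, and match the others to the remaining arms of $O$ by increasing index. If each player follows either an assignment or its relocation, there is no collision.

The rule has as parameters a shift $u$, numbers $0<\eps\le\eps'\le\delta/2$, an integer $J\ge1$, an ordering $\pi$ of the arms, and an assignment $F_0$ onto the first $m$ arms. For $x\in[0,1]^K$, let $g$ be the largest point of $u+\delta\Z$ that is at most $x_{(m)}$. Put $A=\{i:x_i\ge g+\delta\}$ and $k=m-|A|$. We define assignments $F_h(x)$ in stages.
\begin{itemize}
\item \emph{Stage $1$.} Relocate $F_0$ to $A$ together with the first $k$ arms outside $A$. Number the players outside $A$ from $1$ to $k$, in the order of their arms in $\pi$.
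\item \emph{Stage $1+d$, for $0\le d\le m$.} The players in $A$ stay. Player number $r$ takes the $r$-th arm of
\[
G_r=\begin{cases}[K]\setminus A&\text{if }r\le m-d,\\
\{i\notin A:x_i\ge g-(m+1-r)\delta\}&\text{if }r>m-d.\end{cases}
\]
These sets decrease with $r$ and have at least $k$ elements, so this is an assignment. For $d=0$ it is $F_1$.
\item \emph{Stage $m+2+l$, for $0\le l\le J$.} Let $I_l$ be the half-open cell of the grid $u+2^{-l}\delta\Z$ that contains $x_{(m)}$, closed on the left. Relocate the previous assignment to the set $O_l$ made of the arms above $I_l$ and the first arms in $I_l$, as in Section~\ref{sec:main}.
\end{itemize}
The middle stages are the key step. They bring every player to a nearly optimal arm, without requiring the players to agree on which arms are nearly optimal.

Let $\Lambda_l=(u+2^{-l}\delta\Z)\cap[g-m\delta,g+\delta]$, and put
\[
D(x)=\min_{r\le m}\mathrm{dist}(x_{(r)},u+\delta\Z),\qquad D_l(x)=\min_{i\in[K]}\mathrm{dist}(x_i,\Lambda_l)\le\delta/2.
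\]
A player with estimate $x$ follows $F_{h(x)}(x)$, where
\[
h(x)=\min\Big\{\bar h,\ \Big\lfloor\frac{D(x)}{3\eps}\Big\rfloor,\ \min_{0\le l\le J}\Big(m+1+l+\Big\lfloor\frac{D_l(x)}{3\eps'}\Big\rfloor\Big)\Big\}.
\]
Here $\bar h=m+1$ for the \emph{coarse rule} and $\bar h=m+2+J$ for the \emph{fine rule}.

We call $x$ \emph{admissible} if the error $|x_i-p_i|$ is
\begin{itemize}
\item at most $\eps$ when $p_i\ge\theta-\eps'$,
\item at most $\eps'$ when $p_i\ge\theta-(m+3)\delta$,
\item at most $\delta/2$ for all $i$.
\end{itemize}
In particular $p$ is admissible.

\subsection{Collisions and exploration}

\begin{lemma}\label{lem:detcoll}
Let $x$ and $y$ be admissible. Then $|h(x)-h(y)|\le1$. If $h(x)\ge1$, then $g$, $A$ and $F_1$ are the same for $y$ and $p$. If $h(x)\ge m+2+l$ with $l\ge0$, then $D_l(p)\ge2\eps'$ and $F_h(y)=F_h(p)$ for all $h\le m+2+l$. Players with admissible estimates do not collide.
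\end{lemma}

\begin{proof}
Admissibility gives $x_i\le\max(p_i+\eps,\theta)$ for all $i$, and $x_i\ge p_i-\eps$ for the best $m$ arms. So $|x_{(r)}-p_{(r)}|\le\eps$ for $r\le m$, and $|D(x)-D(p)|\le\eps$. The same holds for $y$.

If $h(x)=h(y)=0$, the first three claims are trivial. Otherwise $D(p)\ge2\eps$. Then $y_{(r)}$ and $p_{(r)}$ lie in the same cell of $u+\delta\Z$ for $r\le m$, so $g$ and $|A|$ agree for $y$ and $p$. Each arm of $A(p)$ has $p_i\ge g+\delta+2\eps$, so it lies in $A(y)$. Hence $g$, $A$ and $F_1$ are the same for all admissible vectors.

An arm with $p_i<\theta-(m+3)\delta$ is more than $\delta$ below $\Lambda_l$ in every admissible vector. All other arms have error at most $\eps'$. So $|D_l(x)-D_l(p)|\le\eps'$, and likewise for $y$. This gives $|h(x)-h(y)|\le1$. If $h(x)\ge m+2+l$, then $D_l(x)\ge3\eps'$ and $D_l(p)\ge2\eps'$. So $y_i$ and $p_i$ are on the same side of each point of $\Lambda_l$. These comparisons determine all stages up to $m+2+l$.

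Now take two players with estimates $x$ and $y$. If both stages are at most $1$, or if one is at least $m+2$, they follow assignments for $p$ that are equal or related by a relocation. So they do not collide.

Otherwise their stages are $1+d$ and $1+d'$, with $0\le d,d'\le m$ and $|d-d'|\le1$. We need only consider two players outside $A$, with numbers $r<r'$ respectively. We claim that $G_{r'}(y)\subseteq G_r(x)$. This is trivial if $r\le m-d$. If $r>m-d$, then $r'>m-d'$, and the claim follows from $|x_i-y_i|\le\delta$. So the $r$-th arm of $G_r(x)$ strictly precedes the $r'$-th arm of $G_{r'}(y)$.
\end{proof}

\begin{lemma}\label{lem:detexplore}
Let $i$ be the first arm of $\pi$, and suppose that the player with $F_0(X)=i$ has an admissible estimate $x$. Then $X$ plays $i$ under the coarse rule if $p_i\ge\theta-\delta/2$, and under the fine rule if $p_i\ge\theta-\eps'$.
\end{lemma}

\begin{proof}
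Assume $h(x)\ge1$. In both cases $x_i\ge\theta-\delta\ge g-m\delta$. So either $i\in A$, or $X$ has number $1$ and $i$ is the first arm of $G_1$. Thus $X$ is on $i$ up to stage $m+1$. If $h(x)=m+2+l$, then $D_l(p)\ge2\eps'$, so $\theta$ is at least $2\eps'$ above the left endpoint of $I_l$. Hence $p_i$ is not below $I_l$. The arm $i$ therefore lies in $O_0,\dots,O_l$, and $X$ does not move.
\end{proof}

\subsection{Averaging over the shift}

\begin{lemma}\label{lem:detregret}
Let $N\ge2^J$ be a power of $2$ with $\delta/N\le\eps$. Consider $N$ rounds in which $u$ takes the values $\delta n/N$, $0\le n<N$, and all estimates are admissible. The ordering $\pi$ and the assignment $F_0$ may vary. Then the average regret is $O(\eps/\delta+\delta)$ for the coarse rule, and $O(\eps/\delta+\eps'+2^{-J}\delta)$ for the fine rule.
\end{lemma}

\begin{proof}
For fixed $z$, $w\ge\eps$ and $l\le J$, the fraction of shifts with $\mathrm{dist}(z,u+2^{-l}\delta\Z)<w$ is at most $3w2^l/\delta$. So $D(p)<w$ for a fraction $O(w/\delta)$ of the shifts, and $D_l(p)<w$ for a fraction $O(2^lw/\delta)$.

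Let $h$ be the smallest stage of a player in a given round. All stages are $h$ or $h+1$, and $h(p)\le h+1$. There are three cases.
\begin{itemize}
\item If $h\le m$, then $r_t\le m$ and $D(p)<(3m+4)\eps$. These rounds contribute $O(\eps/\delta)$ to the average.
\item If $h=m+1$, then all of $A$ is occupied, and the other players are on arms with mean at least $g-(m+1)\delta$. So $r_t=O(\delta)$.
\item If $h=m+2+l$ with $l\ge0$, then all arms above $I_l$ are occupied, and the other players are on arms in $I_l$. So $r_t\le2mb_l$, where $b_l=\max\{|p_i-\theta|:|p_i-\theta|\le2^{-l}\delta\}$.
\end{itemize}
The first two cases settle the coarse rule. For the fine rule, the rounds with $l\ge J-1$ contribute $O(2^{-J}\delta)$. Suppose that $h=m+2+l$ with $-1\le l\le J-2$. Then $h(p)\le m+3+l<\bar h$. So either $D(p)<3(m+4+l)\eps$, or $D_{l'}(p)<3(l+3-l')\eps'$ for some $l'\le l+2$. This happens for a fraction $O(2^l\eps'/\delta)$ of the shifts. These rounds therefore contribute $O(\eps')\big(1+\sum_{l\ge0}2^lb_l/\delta\big)$, which is $O(\eps')$ as in \eqref{eq:scales}.
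\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}

Again let $\gamma=(\log T/T)^{1/8}$. Put
\[
t_0=\lceil T\gamma^4\rceil,\qquad t_1=\lceil T\gamma^2\rceil,\qquad\eta_t=\sqrt{6mK\log T/t},\qquad J=\lceil2\log_2(1/\gamma)\rceil,
\]
and let $N$ be the least power of $2$ with $N\ge\gamma^{-3}$. Then $\eta_{t_0}=\Theta(\gamma^2)$, $\eta_{t_1}=\Theta(\gamma^3)$, and $\eta_t\ge\gamma^4$ for $t\le T$.

Choose $(\pi,F_0)$ periodically, with period $mK$, so that each pair $(X,i)$ has one round per period in which $i$ is first and $F_0(X)=i$. Call these rounds scheduled for $(X,i)$. The players use their empirical means as estimates, in three phases.
\begin{enumerate}
\item For $t<t_0$, they follow $F_0$.
\item For $t_0\le t<t_1$, they use the coarse rule with $\delta=2(m+3)\gamma$ and $\eps=\eps'=\eta_{t_0}$.
\item For $t\ge t_1$, they use the fine rule with $\delta=\gamma$, $\eps'=\eta_{t_1}$ and $\eps=\eta_{t'}$, where $t'$ is the first round of the current block.
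\end{enumerate}
Here phases 2 and 3 are cut into blocks of $N$ rounds, and in each block $u$ runs through the shifts of Lemma~\ref{lem:detregret}. For large $T$ we have $\delta/N\le\eps\le\eps'\le\delta/2$ and $2^J\le N\le t_1$.

Work on the event (i) in the definition of $\Omega$, which has probability at least $1-1/T$. Suppose that there has been no collision so far, and that $X$ played $i$ in all scheduled rounds before some time $\tau\ge t_0$. Then $X$ has at least $\tau/(2mK)$ samples of $i$, so its error on $i$ is at most $\eta_\tau$.

We check by induction on $t\ge t_0$ that all estimates are admissible. By Lemma~\ref{lem:detcoll}, this also excludes collisions. Phase 1 gives error at most $\eta_{t_0}$ on every arm. This is enough for phase 2, and it is at most $\gamma/2$. By Lemma~\ref{lem:detexplore}, the arms with $p_i\ge\theta-(m+3)\gamma$ are played on schedule until $t_1$, and those with $p_i\ge\theta-\eta_{t_1}$ are played on schedule in all rounds before $t$. Their errors in phase 3 are thus at most $\eta_{t_1}$ and $\eta_t\le\eps$ respectively, as required.

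Phase 1 and the two incomplete blocks cost $O(t_0+N)$. In phase 3 we have $\eta_{t'}\le\sqrt2\,\eta_t$, because $N\le t_1$. Lemma~\ref{lem:detregret} now gives
\[
R_T=O\Big(t_0+N+t_1\gamma+\sum_{t\le T}\frac{\eta_t}{\gamma}+T\gamma^3\Big)=O(T\gamma^3),
\]
since $\sum_{t\le T}\eta_t=O(T\gamma^4)$. As $T\gamma^3=T^{5/8}(\log T)^{3/8}$, the proof is complete. \qed

\end{document}
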